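\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm:main}{Theorem \ref{main}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\epsilon}

\title{Disturbance Flows with Folds and the Scaling Limit at the Path Coalescence Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the diffusive scaling limits of the $n$-point motions of smooth disturbance flows on the line whose maps need not preserve order. A negative Lyapunov exponent gives coalescing Brownian motions and a positive one gives independent Brownian motions. At the transition, and throughout its critical window, there is a third kind of limit, in which particles travel together for whole intervals of time and then separate according to a hidden ultrametric. We construct these intermittent Brownian motions, characterize them by a martingale problem, show that they concentrate all mass on atoms, and compute a continuously varying exponent for their triple collisions.
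\end{abstract}

\noindent\textbf{\textit{Keywords---}} Stochastic Flow, Disturbance Flow, Arratia Flow, Path Coalescence, Lyapunov Exponent, Martingale Problem

\section{Introduction}

The subject of this paper is the large scale behaviour of compositions of independent random maps of the line, when the maps are allowed to fold.

The main result is Theorem \ref{main}, which identifies the limit of the trajectories for every amplitude of the disturbances, critical amplitudes included. The critical limit appears to be a new process, and Theorem \ref{wellposed} establishes its existence and uniqueness.

The coalescing Brownian flow goes back to Arratia \cite{A}, and was developed into the Brownian web by T\'oth and Werner \cite{TW} and Fontes et al.\ \cite{FINR}. It is the scaling limit of many compositions of random maps. Piterbarg \cite{P} obtained it from smooth stochastic flows. Norris and Turner \cite{NT} obtained it from disturbance flows, which are compositions of localized perturbations of the identity. Bell \cite{B} allowed the disturbances to vary in space and time, and identified the time-reversals of the limits. Khanin and Li \cite{KL} treated piecewise constant maps, and Chen et al.\ \cite{CLPZ} have recently strengthened the topology of convergence for disturbance flows. In all of these works the maps preserve order, which is the reason why paths stay together once they meet.

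Without this hypothesis there is a phase transition, discovered by Deutsch \cite{D} and named the path coalescence transition by Wilkinson and Mehlig \cite{WM}. Its simplest model is the iteration of independent maps $x\mapsto x+\alpha f(x)$, where $f$ is a smooth random function with translation invariant distribution $\Pi$. Nearby trajectories attract or repel according to the sign of the Lyapunov exponent
\[
\lambda(\alpha)=\int\log|1+\alpha f'(0)|\,\Pi(df).
\]
This exponent is negative when the maps preserve order, but it changes sign as the amplitude $\alpha$ grows. Under the hypotheses of Section \ref{Flows}, which cover localized disturbances and Gaussian fields, we prove the following.

\begin{thm:main}
Speed up time by $h^{-1}$ and contract space by $h^{1/2}$. Suppose that $\alpha_h\to\alpha_0>0$ and $h^{-1/2}\lambda(\alpha_h)\to\ell\in[-\infty,\infty]$ as $h\to0$. Then the trajectories from any finite set of space-time points converge jointly to coalescing Brownian motions if $\ell=-\infty$, to independent Brownian motions if $\ell=\infty$, and to intermittent Brownian motions if $\ell$ is finite.
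\end{thm:main}

To see what the third limit should be, take $\lambda=0$. The distance between two particles is a centred random walk while it is large, and its logarithm is a centred random walk while it is small. The lengths of both kinds of excursion have tails of order $t^{-1/2}$, so both survive the scaling. During an excursion of the second kind the two limiting particles coincide, and the rescaled logarithm of their distance is a hidden depth which determines when they part. For several particles the depths form an ultrametric. All the depths in a cluster are driven by one Brownian motion, namely the logarithm of the derivative of the flow along the common path. The limit depends on the disturbances only through a $2\times2$ covariance matrix and a drift.

The sticky flows of Le Jan and Raimond \cite{LR} and Howitt and Warren \cite{HW} also lie between coalescence and independence, but they are different. Sticky particles never share an interval of time, and their two-point motion does not determine their $n$-point motions. For random systems on compact spaces, the two-point motion at zero Lyapunov exponent was studied by Baxendale and Stroock \cite{BS}, Homburg and Kalle \cite{HK} and Goverse et al.\ \cite{GHL}, who found intermittency and infinite stationary measures. Arcsine laws for a single orbit of certain random interval maps are proved in \cite{HY,NNTY}. We know of no earlier scaling limit for the $n$-point motions at the transition.

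Section \ref{Limit} defines intermittent Brownian motions, gives a criterion for convergence to them, and proves existence. Section \ref{Uniqueness} proves uniqueness. Section \ref{Flows} defines the disturbance flows, states Theorem \ref{main} in full and studies the two-point motion, and Section \ref{MainProof} proves the theorem. These two sections use only the statement of the uniqueness result. Section \ref{Properties} describes the critical limit, and three technical propositions are left to the appendix.

The set-up and the use of martingale characterizations follow \cite{NT} and \cite{B}, and powers of the distance are used as test functions as in \cite{BS}. The main difficulty is uniqueness, because three or more clusters do meet at once. We reduce it to the uniqueness of an entrance law at the vertex of a cone, as Bass and Pardoux \cite{BP}, Taylor and Williams \cite{TaW} and Costantini and Kurtz \cite{CK} do for other diffusions. Their processes are nondegenerate. Ours has coordinates that remain frozen for long periods, so the usual compactness and Harnack estimates are not available. The new step is to show that frozen coordinates are forgotten at a strictly faster polynomial rate than that at which excursions from the vertex die.

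\section{Intermittent Brownian Motions}\label{Limit}

Here we set up the martingale problem for the critical limit and show that it has solutions. Throughout the paper $c$ and $C$ are positive constants which may change from line to line.

Fix $\beta\in\RR$ and a positive definite $2\times2$ matrix $\Sigma$ with diagonal entries $\sigma^2$ and $q^2$. A \emph{state} of $n$ particles is a pair $(x,d)$, with $x\in\RR^n$ and $d=(d_{ij})_{i\ne j}$ real and symmetric, such that for distinct $i,j,k$
\begin{equation}\label{state}
d_{ij}^+=|x_i-x_j|,\qquad d_{ik}^-\ge d_{ij}^-\wedge d_{jk}^-.
\end{equation}
We call $d_{ij}^-$ the \emph{depth} of the pair. With the convention $d_{ii}=-\infty$, the relation $d_{ij}<0$ is an equivalence relation, and its classes are the \emph{clusters}.

A \emph{solution} is a continuous adapted process $Y=(X,S,D)$, where $(X,D)$ takes values in the states and $S$ in $\RR^n$, with the following properties. Writing $Z^i=(X^i,S^i)$, the processes $Z^i_t-(0,\beta t)$ are martingales, and
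\begin{align}
d\langle Z^i,Z^j\rangle&=\Sigma\,\one_{\{D^{ij}<0\}}\,dt&&\text{for all }i,j,\label{cov}\\
dD^{ij}&=\sgn(X^i-X^j)\,d(X^i-X^j)+\one_{\{D^{ij}<0\}}\,dS^i&&\text{for }i\ne j.\label{dD}
\end{align}
Here $\sgn0=0$. Thus the clusters perform independent planar Brownian motions, with one coordinate moving the cluster and the other moving its depths.

\begin{thm}\label{wellposed}
For every $n$ and every initial value there is a solution, and its law is unique. These laws form a strong Markov family and depend continuously on the initial value.
\end{thm}

We call the components of $X$ \emph{intermittent Brownian motions} with parameters $(\Sigma,\beta)$. Any subset of the particles is again a solution, so the family is consistent. To start from distinct space-time points $(s_j,x_j)$, insert particle $j$ at time $s_j$ with $D^{ij}=|X^i_{s_j}-x_j|$, which is almost surely nonzero.

We record three simple facts. First, the occupation formula for $X^i-X^j$ shows that $D^{ij}$ spends no time at $0$. Hence, for a Brownian motion $W$,
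\begin{equation}\label{osc}
dD^{ij}=\big(\sqrt2\sigma\one_{\{D^{ij}>0\}}+q\one_{\{D^{ij}\le0\}}\big)dW+\beta\one_{\{D^{ij}<0\}}dt.
\end{equation}
Secondly, $D^{ij}-D^{ik}$ is constant while both terms are negative. Therefore
\begin{equation}\label{order}
d_{ij}<0,\ d_{ij}\le d_{ik}\quad\Longrightarrow\quad D^{ij}\le D^{ik}\text{ until }D^{ij}\text{ first vanishes.}
\end{equation}
Thirdly, bounded drifts $u_i$ which agree within each cluster can be added to the $Z^i$ by Girsanov's theorem. When $\beta=0$ the density is the stochastic exponential of
\begin{equation}\label{girs}
\sum_i\int m_i^{-1}\Sigma^{-1}u_i\cdot dZ^i,
\end{equation}
where $m_i$ is the size of the cluster of $i$. It is thus enough to prove existence and uniqueness for $\beta=0$.

Conditions \eqref{cov} and \eqref{dD} say that $Y$ solves a martingale problem in the sense of \cite{SV}. Its diffusion matrix $a(Y)$ and drift $b(Y)$ depend only on the signs of the $D^{ij}$ and the $X^i-X^j$.

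\begin{prop}\label{criterion}
Let $Y^h=Y^h_0+M^h+\int_0^\cdot b^h_s\,ds+o(1)$ be cadlag processes. Here $Y_0^h$ is deterministic and converges, $M^h$ is a martingale with predictable bracket $\int_0^\cdot a^h_s\,ds$, and $o(1)$ tends to zero in probability, locally uniformly in time. Suppose that, as $h\to0$ and for each $t$,

a) the relations \eqref{state} hold up to errors which tend to zero uniformly;

b) $a^h$ and $b^h$ are uniformly bounded, and $\EE\sum_{s\le t}|\Delta M^h_s|^4\to0$;

c) for some $c>0$, the time in $[0,t]$ at which the diagonal entry of $a^h$ belonging to some $D^{ij}$ is below $c$ tends to zero in probability;

d) for each $\delta>0$, both $a^h-a(Y^h)$ and $b^h-b(Y^h)$ tend to zero uniformly on the set where $|D^{h,ij}|\ge\delta$ for all $i,j$.

\noindent Then $(Y^h)$ is tight and every limit point is a solution.
\end{prop}

\begin{proof}
By b), the triple $(M^h,\int a^h,\int b^h)$ is tight with continuous limits, and $M^h_t$ is bounded in $L^4$. Pass to a subsequence and an almost surely convergent representation. The limit of $M^h$ is a martingale whose bracket is the limit of $\int a^h$. By c), $d\langle D^{ij}\rangle\ge c\,dt$ in the limit, so $D^{ij}$ spends no time at $0$. At any time when no $D^{ij}$ vanishes, a) and d) give $a^h\to a(Y)$ and $b^h\to b(Y)$. Dominated convergence completes the proof.
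\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{wellposed}]
Take $\beta=0$. Round the initial positions to $2\sigma\sqrt h\ZZ$ and the depths down to $q\sqrt h\ZZ$. At rate $h^{-1}$ make the following move. At each occupied site, with probability $p=2\sigma/(2\sigma+q)$ all the clusters there form one group, and otherwise each is its own group. Each group takes an independent centred step $(\Delta x,\Delta s)\in\sqrt h\{(\pm\sigma,\pm q)\}$ with covariance $h\Sigma$. Replace $d_{ij}$ by $(d_{ij}+\Delta s)\wedge0$ if $i$ and $j$ are in the same group, and by their new distance otherwise.

This preserves \eqref{state}. When $d_{ij}\neq0$ its increment is given by \eqref{dD}. When $d_{ij}=0$ its increment has mean $\sqrt h((1-p)\sigma-pq/2)=0$ and variance at least $ch$. So Proposition \ref{criterion} applies.
\end{proof}

Proposition \ref{criterion} also shows that the laws of solutions with initial value in a compact set form a compact set. We may therefore choose a solution measurably in the initial value, and prolong any solution that is defined only up to a stopping time. We will use two general facts about martingale problems. If the one-dimensional marginals are unique from every initial value, then the law is unique and strong Markov \cite[Chapter 6]{SV}. If a continuous martingale $V$ solves a well-posed problem in a filtration $(\mathcal F_t)$ and $F$ is bounded, then $\EE(F(V)\mid\mathcal F_t)$ is a constant plus a stochastic integral against $V$. Indeed, by uniqueness this martingale is adapted to $V$, and \cite[Theorem III.4.29]{JS} applies. We call this the \emph{representation property}.

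\section{Uniqueness of Intermittent Brownian Motions}\label{Uniqueness}

We now complete the proof of Theorem \ref{wellposed} by induction on $n$. The case $n=1$ is clear, and continuity in the initial value will follow from uniqueness and compactness. In this section $\beta=0$, so the problem is invariant under Brownian scaling.

The \emph{relative state} $V=(X^i-X^j,D^{ij})_{i<j}$ takes values in a closed cone with vertex $O$. Let $|v|$ be the Euclidean norm of $(d_{ij})_{i<j}$, and let $T_O$ and $T_R$ be the hitting times of $O$ and of $\{|v|=R\}$.

The process $V$ solves a martingale problem of its own, and it suffices to prove uniqueness for that. To see this, write $dZ=A(V)dV+dN$, where $N$ is orthogonal to $V$ and $d\langle N\rangle=\Gamma(V)dt$. The matrices $A$ and $\Gamma$ take finitely many values. This formula, with an independent Brownian motion driving $N$, extends any solution $V$ to a solution $Y$. If the problem for $V$ is well-posed, the representation property gives
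\[
\EE\Big[F(V)\exp\Big(i\int\vartheta\cdot dN+\tfrac12\int\vartheta^T\Gamma(V)\vartheta\,dt\Big)\Big]=\EE F(V)
\]
for deterministic step functions $\vartheta$ of compact support. This determines the law of $N$ given $V$.

For $n=2$, the martingale $V$ lives on three rays in the plane, has a constant diffusivity on each, and spends no time at $O$. After rescaling each ray this is the martingale problem for a Walsh Brownian motion with three positive weights, which is well-posed \cite[Section 3]{BPY}. From now on $n\ge3$, and the theorem is assumed for fewer than $n$ particles.

\begin{prop}\label{local}
The law of a solution stopped at $T_O$ is determined by its initial value.
\end{prop}

\begin{proof}
Let $\rho=\max_{i<j}|d_{ij}|>0$. We show that the law is determined until some entry of $D$ has changed by $\rho/n$. Repeating this step exhausts $[0,T_O)$, by continuity of paths.

Suppose that $d_{ij}=-\rho$ for some pair. Until $D^{ij}$ vanishes, $Z^j-Z^i$ and $D^{ij}-S^i$ are constant, and \eqref{state} and \eqref{order} give $D^{jk}=D^{ik}$ for all other $k$. So the process is a function of the system without particle $j$.

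Otherwise a gap of length greater than $\rho/n$ divides the particles into two groups. Stop when it closes and prolong the two subsystems independently. They have unique laws and are orthogonal martingales in a common filtration. By the representation property they are independent.
\end{proof}

Call a state \emph{generic} if no $d_{ij}$ is zero and no triple has $d_{ij}=d_{jk}=d_{ik}<0$. The generic states form an open set. Put
\[
\tau=\max_{i<j}\inf\{t:D^{ij}_t\ge0\}.
\]
From $v$ we have $\PP(\tau>t)\le C|v|t^{-1/2}$, so $\EE(\tau\wedge R^2)\le C|v|R$. The inequalities of Markov and Doob then give
\begin{equation}\label{forget}
\PP\Big(\sup_{t\le\tau}|V_t|\ge R\Big)\le C|v|/R.
\end{equation}
The exponent $1$ here will be played against the exponent $1-\eta$ that comes from the next result. That result is a quantitative analogue of the boundary property of Reiman and Williams \cite{RW}, proved by the hole-filling method of elliptic regularity theory.

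\begin{prop}\label{triple}
There are $\eta\in(0,1)$ and $C$ such that every solution satisfies
\begin{equation}\label{occ}
\EE\int_0^1\one_{\{|V_t|\le r\}}dt\le Cr^{1+\eta},\qquad r>0.
\end{equation}
Moreover, almost surely, $V_t$ is generic for almost every $t>\tau$.
\end{prop}

\begin{proof}
It is enough to treat three particles. Let $\mathcal N$ be the set where all three $d_{ij}$ are negative. On $\mathcal N$ the martingale $D$ moves only in the direction $(1,1,1)$. At almost every other time its diffusion matrix is one of finitely many matrices of rank at least two. Let $m(r)$ be the left side of \eqref{occ}, let $m_0(r)$ be the same quantity restricted to $D\notin\mathcal N$, and put
\[
J(r)=\EE\int_0^1\one_{\{|D_t|\le r,\,D_t\notin\mathcal N\}}\frac{dt}{|D_t|}.
\]
Fix a smooth $\chi:\RR\to[0,1]$ equal to $1$ on $[-2,2]$ and to $0$ outside $[-3,3]$, and set $\chi_r(d)=\chi((d_{12}-d_{13})/r)\,\chi((d_{12}-d_{23})/r)$.

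Apply It\^o's formula to $r^2\chi_r(d)g(d_{12}/r)$, where $g(x)=\chi(x)((2+x)^+)^3$. On $\mathcal N$ the drift is $\frac12q^2\chi_rg''$, which is nonnegative, and at least $c$ when $|d|\le r$. Off $\mathcal N$ it is bounded in modulus by $C\one_{\{|d|\le9r\}}$. Hence
\begin{equation}\label{hole1}
m(r)\le Cr^2+Cm_0(9r).
\end{equation}
Next use $(|d|^2+\eps^2)^{1/2}\chi(|d|/r)$ with $\eps<r$. On $\{|d|\le2r\}$ this function is convex, and by the rank condition its drift is at least $c(|d|^2+\eps^2)^{-1/2}$ off $\mathcal N$. Elsewhere the drift is bounded in modulus by $Cr^{-1}\one_{\{|d|\le3r\}}$. Letting $\eps\to0$ gives
\[
J(r)\le Cr+Cr^{-1}m(3r).
\]
In particular $J$ is finite, and by \eqref{hole1} we have $J(r)\le C_0r+C_0r^{-1}m_0(27r)$ for some $C_0\ge1$. With $\delta=1/(2C_0)$, insert the bounds $J(\delta r)\le J(r)$ and
\[
m_0(27r)\le\delta rJ(\delta r)+27r\big(J(27r)-J(\delta r)\big).
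\]
The result is $J(\delta r)\le\frac{54C_0}{54C_0+1}J(27r)+r$. Iteration gives $J(r)\le Cr^\eta$ for $r\le9$. Since $m_0(r)\le rJ(r)$, the bound \eqref{occ} follows from \eqref{hole1}.

For the last claim take a smooth $g\ge0$ which vanishes on $[0,\infty)$ and equals $-x-1$ for $x\le-2$, and let $G_r(d)=r\chi_r(d)g(d_{12}/r)$. Both on and off $\mathcal N$, the drift of $G_r(D)$ is bounded in modulus by $Cr^{-1}\one_{\{|d|\le9r\}}$. Also $G_r(D)$ vanishes at $\tau'=\inf\{t:D^{12}_t\ge0\}$. So by \eqref{occ},
\[
\EE(G_r(D_t);\tau'\le t)\le C(1+t)r^\eta.
\]
As $r\to0$, $G_r(d)\to d_{12}^-\one_{\{d_{12}=d_{13}=d_{23}\}}$. The claim follows from Fatou's lemma and Fubini's theorem.
\end{proof}

For $0<|v|<R$ let $Q(v,\cdot)$ be the law of $V_{T_R}/R$ on the event $\{T_R<T_O\}$. By Proposition \ref{local} this is a well defined subprobability measure on $\mathbb S=\{|v|=1\}$. We write $\|\cdot\|$ for the total variation norm.

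If $v$ is generic and $d_{ij}<0$, we call $A=\{k:d_{ik}\le d_{ij}\}$ a \emph{node} of $v$. The nodes and singletons form a forest of binary trees under inclusion, and the forest is the same for all nearby states. For a solution started from $v$, the \emph{depth of $A$} is $-D^{ij}$, up to the time $\tau_A\le\tau$ when this first vanishes. Until then all pairs in $A$ have depths with the same increments.

\begin{prop}\label{coupling}
There is a constant $C$, independent of $R$, such that for every generic $v$ with $|v|<R$,
\[
\limsup_{v'\to v}\|Q(v',\cdot)-Q(v,\cdot)\|\le C|v|/R.
\]
\end{prop}

\begin{proof}
Take states $(x,d)$ and $(x',d')$ representing $v$ and $v'$, at a small distance $\eps$, and let $Y$ be a solution from $(x,d)$. There are constants $c_A=O(\eps)$, indexed by the nodes, such that $d'_{ij}-d_{ij}=\sum_{A\ni i,j}c_A$ whenever $d_{ij}<0$. We remove each discrepancy $c_A$ at a time when $A$ is a cluster.

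Let $\gamma_0(t)=(1-t/\eps)^+$. Let $\gamma_A$ start from $1$ and, until it reaches $0$, decrease at rate $1/\eps$ at those times $t<\tau_A$ when $A$ is a cluster of $Y$. At other times it is constant. Define
\begin{gather*}
X'^i=X^i+(x_i'-x_i)\gamma_0,\qquad S'^i=S^i+\sum_{A\ni i}c_A\gamma_A,\\
D'^{ij}=D^{ij}+\begin{cases}(d'_{ij}-d_{ij})\gamma_0&\text{if }d_{ij}>0,\\ \sum_{A\ni i,j}c_A\gamma_A&\text{if }d_{ij}<0.\end{cases}
\end{gather*}
Choose $C_1$ so that all these corrections are smaller than $C_1\eps$. Let $\zeta$ be the first time at which either $\gamma_0>0$ and some $|D^{ij}|\le C_1\eps$, or some node $A$ has $\gamma_A>0$ and depth at most $C_1\eps$. By Proposition \ref{isolated}, each node $A$ is almost surely a cluster during some interval before $\tau_A$. Hence $\PP(\zeta<\infty)\to0$ as $\eps\to0$.

Before $\zeta$, corresponding entries of $D$ and $D'$ have the same sign, and the first relation in \eqref{state} holds for $Y'$. Equation \eqref{dD} also holds for $Y'$, because $\gamma_A$ moves only when $A$ is a cluster. If three particles lie in one cluster, their depths in $Y'$ have had equal increments since time $0$ or since the last time one of them vanished. At such a time at least two of them vanished, as they did in $Y$. So the second relation in \eqref{state} holds too.

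Thus $Y'$ is a solution up to $\zeta$, except for additional drifts in the $Z'^i$. These are bounded, agree within clusters, and act for a total time $O(\eps)$. By \eqref{girs} they are removed by a change of measure of total variation $O(\sqrt\eps)$.

On $\{\zeta=\infty\}$, the processes $V$ and $V'$ are within $O(\eps)$ of each other, visit $O$ at the same times, and agree after $\tau\vee\eps$. So their exits from the ball of radius $R$ agree unless $\sup_{t\le\tau\vee\eps}|V_t|\ge R/2$. Now use \eqref{forget}.
\end{proof}

\begin{prop}\label{split}
For all large $R$ there are a measure $m$ on $\mathbb S$, a measurable function $s:\mathbb S\to[0,1]$ with $m(s)>0$, a constant $C_R$, and a decomposition $Q=Q_1+Q_2$ into nonnegative kernels on $\mathbb S$, such that
\[
s(v)\,m\le Q_1(v,\cdot)\le C_R\,s(v)\,m,\qquad \|Q_2(v,\cdot)\|\le\frac{C\log R}{R}.
\]
Here $C$ does not depend on $R$.
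\end{prop}

\begin{proof}
Fix $v_0\in\mathbb S$ with all particles apart and put $m=Q(v_0,\cdot)$. Let $R'=R/C_2$, with $C_2$ as in Proposition \ref{access}, and let $\mathcal G$ be the set of generic states of norm less than $R'$.

We first show that for each compact $K\subset\mathcal G$ there are $c_K\in(0,1]$ and $C_K$ with
\begin{equation}\label{harnack}
Q(w,\cdot)\ge c_Km,\qquad\|(Q(w,\cdot)-C_Km)^+\|\le C|w|/R\qquad(w\in K).
\end{equation}
Near $v_0$ the process is a nondegenerate Brownian motion, so Harnack's inequality gives $Q(w,\cdot)\ge m/2$ on a small closed ball about $v_0$. The probability of entering the interior of this ball before $T_O\wedge T_R$ is positive on $\mathcal G$ by Proposition \ref{access}. It is lower semicontinuous in the starting point, because limits of solutions are solutions. This proves the first bound.

By Proposition \ref{coupling}, each point of $K$ has a closed neighbourhood on which $\|Q(w,\cdot)-Q(w',\cdot)\|\le C|w|/R$. From $v_0$ this neighbourhood is hit before $T_O\wedge T_R$ with some probability $p>0$. So $m/p$ dominates an average of the measures $Q(w',\cdot)$ over the neighbourhood. A finite cover gives the second bound.

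Next we choose $K$. The path functional
\[
\Psi_K=1\wedge\inf\Big\{\sup_{u\le t}|V_u|/R':V_t\in\operatorname{int}K\Big\}
\]
is upper semicontinuous. By Proposition \ref{triple}, as $K$ exhausts $\mathcal G$ it decreases almost surely to a limit at most $1\wedge\sup_{u\le\tau}|V_u|/R'$. For solutions started on $\mathbb S$ this has expectation at most $C\log R/R$, by \eqref{forget}. The laws of these solutions form a compact set. By Dini's argument there is therefore a single $K$, with $v_0$ in its interior, such that $\EE\Psi_K\le2C\log R/R$ for all of them.

Let $T_K$ be the entrance time of $\operatorname{int}K$ and $B=\{T_K<T_O\wedge T_R\}$. Put $s(v)=c_K\PP_v(B)$. Then $Q(v,\cdot)$ is the sum of $\EE_v(Q(V_{T_K},\cdot);B)$ and a measure of mass at most $\PP_v(T_R<T_K)\le\EE_v\Psi_K$. Also $\EE_v(|V_{T_K}|/R;B)\le\EE_v\Psi_K$. By \eqref{harnack} we may take $C_R=C_K/c_K\ge1$ and $Q_1(v,\cdot)=Q(v,\cdot)\wedge C_Rs(v)m$. Finally, $s=c_K$ near $v_0$, and $m$ charges every neighbourhood of $v_0$, so $m(s)>0$.
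\end{proof}

Fix $R$ so large that the bound $\delta$ on $\|Q_2(v,\cdot)\|$ satisfies $\delta R^{1-\eta}<1$.

\begin{prop}\label{entrance}
Up to a constant factor there is at most one nonzero sequence $(\nu_k)_{k\in\ZZ}$ of finite measures on $\mathbb S$ such that $\nu_{k+1}=\nu_kQ$ and $\|\nu_{-k}\|=O(R^{(1-\eta)k})$ as $k\to\infty$.
\end{prop}

\begin{proof}
Put $\tilde Q=Q-s\otimes m$. Then $0\le\tilde Q\le\vartheta Q_1+Q_2$ with $\vartheta=1-1/C_R<1$. We claim that $\|\nu_{k-j}\tilde Q^j\|\to0$ as $j\to\infty$.

The numbers $\|\nu_{k-j}Q_{i_j}\cdots Q_{i_1}\|$ are consistent in $j$, so they define a finite measure on sequences $(i_1,i_2,\dots)$ in $\{1,2\}$. For each $j_0$, the set of sequences with $i_j=2$ for all $j>j_0$ has measure at most $\lim_j\|\nu_{k-j}\|\delta^{j-j_0}=0$. So almost every sequence contains infinitely many ones. The quantity $\|\nu_{k-j}\tilde Q^j\|$ is at most the integral of $\vartheta^{\#\{l\le j:\,i_l=1\}}$, and the claim follows.

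Write $u_k=\nu_k(s)$. Iterating $\nu_k=u_{k-1}m+\nu_{k-1}\tilde Q$ now gives
\[
\nu_k=\sum_{j\ge1}u_{k-j}\,m\tilde Q^{j-1},\qquad u_k=\sum_{j\ge1}p_ju_{k-j},\qquad p_j=m\tilde Q^{j-1}s.
\]
Since $p_1>0$, the support of $p$ generates $\ZZ$. Deny's theorem \cite{De} then says that every nonnegative solution of $u=p*u$ is a mixture of the sequences $(z^k)$ with $z>0$ and $\sum_jp_jz^{-j}=1$. There is at most one such $z$. Hence $u$, and with it $(\nu_k)$, is determined up to a factor.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{wellposed}]
Take a solution started from $O$ and fix $\theta>0$. For an excursion from $O$ occupying the interval $(l,l')$, let $t_k$ be the time at which it first has norm $R^k$. Define
\[
\nu_k=\EE\sum e^{-\theta l}\,\delta_{R^{-k}V(t_k)},
\]
where the sum is over the excursions which reach that norm. Proposition \ref{local} and scaling give $\nu_{k+1}=\nu_kQ$.

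After each time $t_k$, with conditional probability at least $1/2$, the norm stays between $R^k/2$ and $2R^k$ for a time $cR^{2k}$. So for $k\le0$, \eqref{occ} bounds the expected number of these times in any unit interval by $CR^{-2k}R^{(1+\eta)k}$. At most one excursion starts in that interval and has $t_k$ beyond it. Hence $(\nu_k)$ satisfies the growth condition of Proposition \ref{entrance}.

For bounded measurable $g$ put $Gg(v)=\EE_v\int_0^{T_O}e^{-\theta t}g(V_t)dt$. Then
\[
\int Gg(R^kv)\,\nu_k(dv)=\EE\sum e^{-\theta l}\int_{t_k}^{l'}e^{-\theta(t-t_k)}g(V_t)dt.
\]
Each summand is at most $\|g\|_\infty\int_l^{l'}e^{-\theta t}dt$ in modulus, and $t_k\downarrow l$ as $k\to-\infty$. No time is spent at $O$, so the right side converges to $\EE\int_0^\infty e^{-\theta t}g(V_t)dt$. By Proposition \ref{entrance} the resolvents of any two solutions from $O$ are proportional, and taking $g=1$ shows that they are equal.

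By Proposition \ref{local} the resolvent is then unique from every starting point. This determines the one-dimensional marginals of $V$, and hence its law.
\end{proof}

\section{Disturbance Flows with Folds}\label{Flows}

This section defines the flows, states the main theorem, and collects the estimates on two trajectories that its proof requires.

Let $\Pi$ be a translation invariant measure on $C^2(\RR)$ of one of two kinds. In the \emph{localized} case, $\Pi$ is the distribution of $f_0(\cdot-\theta)$, where $f_0$ is a random function vanishing outside $[-1,1]$ and $\theta$ is distributed according to Lebesgue measure. In the \emph{mixing} case, $\Pi$ is the law of a stationary mixing random function. In both cases, if $g_1,g_2\in L^2(\Pi)$ are functions of $(f(0),f'(0))$ with zero integral, then
\begin{equation}\label{mix}
\int g_1(f)\,g_2(f(\cdot+r))\,d\Pi\to0\qquad\text{as }r\to\infty.
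\end{equation}
Write $\|f\|$ for the $C^2$ norm on $[0,1]$. Put $A_r=(f(r)-f(0))/r$ for $r>0$, and $A_0=f'(0)$. We make two assumptions.

(A1) $\int f(0)\,d\Pi=0<\int f(0)^2d\Pi$, and $\int\|f\|^pd\Pi<\infty$ for all $p\ge1$.

(A2) For each compact set of amplitudes $\alpha>0$ there are $C,\gamma>0$ such that $\Pi(|1+\alpha A_r|\le\delta)\le C\delta^\gamma$ for all $r\ge0$ and $\delta\le1/2$.

\noindent The second says that the folds are not too flat. Proposition \ref{examples} verifies these assumptions for Gaussian fields and for a fixed bump. It also shows that, whenever they hold, $\lambda$ is continuous and takes both signs, so a critical amplitude always exists.

Take a Poisson random measure of intensity $dt\,\Pi(df)$. At each atom $(t,f)$, every point $x$ jumps to $x+\alpha f(x)$. Each trajectory is a compound Poisson process, and we write $\Phi^\alpha_{ts}(x)$ for the position at time $t$ of the one started from $(s,x)$. For $e=(s,x)$ put
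\[
X^{h,e}_t=\sqrt h\,\Phi^{\alpha_h}_{t/h,s/h}(x/\sqrt h),\qquad t\ge s.
\]
In the localized case this is a Poisson disturbance flow on the line as in \cite{NT,CLPZ}, without the requirement that the maps preserve order. In the mixing case it is the discrete model of \cite{D,WM} run on a Poisson clock, which does not affect the limit.

\begin{thm}\label{main}
Assume (A1) and (A2). Let $\alpha_h\to\alpha_0>0$ and $h^{-1/2}\lambda(\alpha_h)\to\ell\in[-\infty,\infty]$, and put $\sigma^2=\alpha_0^2\int f(0)^2d\Pi$. For distinct $e_1,\dots,e_n\in\RR^2$, the paths $(X^{h,e_i})_{i\le n}$ converge jointly in law, in the Skorokhod topology, to

a) coalescing Brownian motions of diffusivity $\sigma^2$, if $\ell=-\infty$;

b) independent Brownian motions of diffusivity $\sigma^2$, if $\ell=\infty$;

c) intermittent Brownian motions, if $\ell$ is finite. Their parameters are
\[
\Sigma=\int zz^Td\Pi,\quad\text{where }z=\big(\alpha_0f(0),\,\kappa\log|1+\alpha_0f'(0)|\big)^T,\qquad\beta=\kappa\ell.
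\]
The constant $\kappa\in(0,\infty)$ depends only on $\Pi$ and $\alpha_0$, and is given by \eqref{kappa}.
\end{thm}

For a fixed amplitude, the three cases are $\lambda<0$, $\lambda>0$ and $\lambda=0$. The weak flow spaces of \cite{NT} consist of monotone maps, so they cannot be used here, and we make no claim about all trajectories at once. Corollary \ref{atoms} gives convergence of the transported measures instead.

In the rest of this section all estimates are uniform for $\alpha$ near $\alpha_0$. Put $\xi_r=\log|1+\alpha A_r|$. The distance $r_t$ between two trajectories is a Markov process on $(0,\infty)$ with jump rate at most $4$ and generator
\[
Lg(r)=\int\big(g(re^{\xi_r})-g(r)\big)d\Pi.
\]
For some $\eps_0\in(0,1)$ we have
\begin{equation}\label{xi}
\int(e^{\eps_0|\xi_r|}-1)\,d\Pi\le C\quad(r\ge0),\qquad\|\xi_r-\xi_0\|_{L^2(\Pi)}\le Cr^{\eps_0}\quad(r\le1).
\end{equation}
The first bound is immediate from (A1) and (A2). For the second, $|\xi_r-\xi_0|\le C\sqrt r\|f\|$ unless $|1+\alpha A_r|$ or $|1+\alpha A_0|$ is below $\sqrt r$. The exceptional set is handled by (A2), the first bound and the Cauchy--Schwarz inequality. The same argument compares $\xi_r$ with $\log|1+\alpha f'(r)|$.

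Let $\psi(p)=\int(e^{p\xi_0}-1)d\Pi$. This function is strictly convex, with $\psi(0)=0$ and $\psi'(0)=\lambda$. Fix $\eps\in(0,\eps_0/8)$ such that $\psi(\eps)\ne0$ at $\alpha=\alpha_0$. By \eqref{xi}, as $r\to0$,
\begin{equation}\label{powers}
L\log r=\lambda+O(r^{\eps_0}),\qquad L(r^p\wedge1)=r^p(\psi(p)+o(1))\quad(p=\eps,2\eps).
\end{equation}
For a small constant $r_*$ define
\[
w(r)=r^\eps\wedge r^{-2},\qquad\iota(r)=r,\qquad\phi(r)=\big(\log(r_*/r)+(r^{2\eps}\wedge1)-r_*^{2\eps}\big)^+.
\]
The function $\phi$ is positive exactly on $(0,r_*)$ and is $1$-Lipschitz in $\log r$. From a large $r$, jumps of size more than $r/2$ have rate $O(r^{-p})$ for every $p$. From a small $r$, jumps beyond a fixed level have rate, and integrated logarithmic overshoot, $O(r^{\eps_0})$. Together with \eqref{powers} and the fact that the signed distance is a martingale, this gives
\begin{equation}\label{errors}
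0\le L\iota\le Cw^2,\qquad|L\phi+\lambda\one_{\{r<r_*\}}|\le Cw^2,\qquad|Lg|\le C\|g\|_\infty w^2.
\end{equation}
The last bound is for $g\in C_c(0,\infty)$, with $C$ depending on the support. By uniform integrability, $L\iota$, $L\phi$ and $Lg$ are jointly continuous in $(\alpha,r)$.

If $\lambda(\alpha_0)\le0$ we choose $r_*$ so small that, whenever $\lambda=\lambda(\alpha)\le0$,
\begin{equation}\label{subh}
L\phi\ge\big(|\lambda|/2+cr^{2\eps}\big)\one_{\{r<r_*\}}.
\end{equation}
This is possible because $L\phi\ge-\lambda+r^{2\eps}(\psi(2\eps)+o(1))$ on $(0,r_*)$ by \eqref{powers}, and $\psi(2\eps)>0$ if $\lambda(\alpha_0)=0$.

Finally, $\int(f(r)-f(0))^2d\Pi$ is continuous in $r$ and has a positive limit at infinity. It is positive for $r>0$, since periodicity would contradict \eqref{mix}. As fourth moments are bounded, for each $\delta>0$ we get
\begin{equation}\label{nondeg}
\inf_{r\ge\delta}\int\big((f(r)-f(0))^2\wedge1\big)d\Pi>0.
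\end{equation}

\begin{prop}\label{occupation}
For $T\ge1$ and any initial distance, $\EE\int_0^Tw(r_t)dt\le C\sqrt T$.
\end{prop}

\begin{proof}
Let $g$ be even with $g''(u)=(1+u^2)^{-1}$. It is Lipschitz, and the signed distance is a martingale whose bracket grows at a bounded rate. So $\EE\int_0^TLg(r_t)dt\le C\sqrt T$. By convexity $Lg\ge0$, and by \eqref{nondeg} we have $Lg\ge c_\delta w$ on $[\delta,\infty)$. This bounds the contribution from $[\delta,\infty)$.

Now take $g=r^\eps\wedge1$. Then $|\EE\int_0^TLg(r_t)dt|\le1$ and $|Lg|\le Cw$. For small $\delta$, \eqref{powers} shows that on $(0,\delta)$ the function $Lg$ has constant sign and modulus at least $cw$. This bounds the remaining contribution.
\end{proof}

Call a locally finite measure $\pi$ on $(0,\infty)$ \emph{invariant} if $\pi(Lg)=0$ for all $g\in C_c(0,\infty)$, with $\alpha=\alpha_0$. Since $w^2/w$ vanishes at both ends of $(0,\infty)$, \eqref{errors} gives the following principle.

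\smallskip
($*$) Suppose that $\pi_h(w)$ is bounded and that $\pi_h(L_{\alpha_h}g)\to0$ for all $g$ in a dense subset of $C_c(0,\infty)$. Then a subsequence of $(\pi_h)$ converges vaguely to an invariant measure $\pi_0$. Along it, $\pi_h(G_h)\to\pi_0(G)$ whenever $|G_h|\le Cw^2$ and $G_h$ converges locally uniformly to a continuous $G$.

\begin{prop}\label{invariant}
A nonzero invariant measure charges every open interval. If $\lambda(\alpha_0)=0$, there is a nonzero invariant measure $\pi$, unique up to a factor, and $\pi(w)<\infty$. In that case
\begin{equation}\label{kappa}
\kappa:=\pi(L\iota)/\pi(L\phi)\in(0,\infty),
\end{equation}
and the matrix $\Sigma$ of Theorem \ref{main} is positive definite.
\end{prop}

\begin{proof}
We first show that the chain with kernel $I+L/4$ is irreducible with respect to Lebesgue measure. By (A1) and \eqref{nondeg} there is $\delta>0$, locally uniform in $r>0$, such that $\Pi(f(r)-f(0)>\delta)>0$. By (A1), $f(kr)/k\to0$ for almost every $f$. So, for a set of $f$ of positive measure, the range of $u\mapsto f(u+r)-f(u)$ contains $(0,\delta)$. This map is locally Lipschitz, so the preimage of a non-null set $B\subset(0,\delta)$ is non-null. Translation invariance gives $\Pi(f(r)-f(0)\in B)>0$. The same holds for subsets of $(-\delta,0)$. Irreducibility follows, and with it the first claim.

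Now let $\alpha=\alpha_0$ and $\lambda=0$. Start from $r_0=1$, and let $M$ be the martingale part of $(\iota+\phi)(r_t)$. Its bracket grows at a rate which is bounded below outside a compact set of distances. By Proposition \ref{occupation}, $\EE M_T^2\ge cT$ for large $T$. Since $\EE M_T^4\le CT^2$, we get $\EE M_T^-\ge c\sqrt T$. But $\iota+\phi\ge0$, so \eqref{errors} gives
\[
\EE\int_0^Tw(r_t)^2dt\ge c\sqrt T
\]
for large $T$. By ($*$), the expected occupation measures divided by $\sqrt T$ have a nonzero invariant limit point $\pi$ with $\pi(w)<\infty$. In particular some compact set has infinite expected occupation time.

The chain is Feller and Lebesgue irreducible. If it were transient, compact sets would have bounded expected occupation times \cite[Proposition 6.2.8 and Theorem 8.3.5]{MT}. So it is recurrent, and its $\sigma$-finite invariant measure is unique up to a factor \cite[Theorem 10.0.1]{MT}.

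We have $\pi(L\phi)>0$ by \eqref{subh}. Also $\Pi(1+\alpha f'(0)<0)>0$, for otherwise $\lambda<\alpha\int f'(0)d\Pi=0$. Hence nearby particles exchange order at a positive rate, so $L\iota>0$ near $0$ and $\pi(L\iota)>0$.

If $\Sigma$ were singular then, for some real $c'$ and almost every $f$, we would have $|1+\alpha f'|=e^{c'f}$ everywhere. Then $1+\alpha f'$ would have no zero, and it would be positive because $f(k)/k\to0$. We have just excluded this.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{MainProof}

We treat the critical window first and then the two sides of the transition. In this section $L$ and $\lambda$ are taken at $\alpha_h$. For a pair of trajectories put
\[
\pi^h_t=\sqrt h\int_0^{t/h}\delta_{r_u}du.
\]
Proposition \ref{occupation} says that $\EE\pi^h_t(w)$ is bounded as $h\to0$. In particular, the rescaled time spent in any compact set of distances tends to zero.

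\begin{proof}[Proof when $\ell$ is finite]
Here $\lambda(\alpha_0)=0$. Let $H=\iota-\kappa\phi$. Consider $n$ trajectories $x^i$ started at time $0$, with distances $r^{ij}$. Let $\Lambda^i$ start from $0$ and jump by $\log|1+\alpha_hf'(x^i_{t-})|$ at each atom $(t,f)$. Define $Y^h$ by
\[
X^{h,i}_t=\sqrt h\,x^i_{t/h},\qquad S^{h,i}_t=\kappa\sqrt h\,\Lambda^i_{t/h},\qquad D^{h,ij}_t=\sqrt h\,H(r^{ij}_{t/h}).
\]
We check the hypotheses of Proposition \ref{criterion} for any convergent sequence of initial values.

Write $LH=\kappa\lambda\one_{\{r<r_*\}}+G_h$. Then $|G_h|\le Cw^2$, and $G_h$ converges locally uniformly to $G=L_{\alpha_0}H$. The choice of $\kappa$ gives $\pi(G)=0$. We claim that
\begin{equation}\label{cancel}
\sup_{t\le T}|\pi_t^h(G_h)|\to0\quad\text{in probability.}
\end{equation}
For $g\in C_c(0,\infty)$, the bracket of the martingale part of $g(r_t)$ grows at rate $L(g^2)-2gLg\le Cw$. By Proposition \ref{occupation} and Doob's inequality, $\sup_{t\le T}|\pi^h_t(Lg)|\to0$ in $L^2$. Suppose that \eqref{cancel} fails. Then along a sequence of $h$ we can select outcomes and times $t_h\le T$ such that the measures $\pi^h_{t_h}$ satisfy the hypotheses of ($*$) for a countable dense family of $g$, while $|\pi^h_{t_h}(G_h)|$ stays away from zero. The limit in ($*$) is a multiple of $\pi$, which contradicts $\pi(G)=0$.

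So, up to $o(1)$, the drift of $D^{h,ij}$ is $\kappa\lambda h^{-1/2}\one_{\{r^{ij}<r_*\}}$. The drift of $S^{h,i}$ is $\kappa\lambda h^{-1/2}$, which tends to $\beta$, and $X^{h,i}$ has no drift.

Condition a) holds because $H^+(r)-r$ and $H^-(r)-\kappa\log^-r$ are bounded, and $r^{ik}\le2\max(r^{ij},r^{jk})$. Condition b) follows from (A1) and \eqref{xi}.

The entries of $a^h$ are inner products in $L^2(\Pi)$ of the jumps of the $(x^i,\kappa\Lambda^i)$ and the $H(r^{ij})$. As $r^{ij}\to0$, \eqref{xi} shows that the jumps of $(x^i,\kappa\Lambda^i)$ and $(x^j,\kappa\Lambda^j)$ differ by $o(1)$ in $L^2(\Pi)$, as do those of $H(r^{ij})$ and $\kappa\Lambda^i$. As $r^{ij}\to\infty$ and $h\to0$, the jumps of $(x^i,\kappa\Lambda^i)$ and $(x^j,\kappa\Lambda^j)$ become orthogonal by \eqref{mix}. In that regime the jump of $H(r^{ij})$ is $\sgn(x^i-x^j)$ times the jump of $x^i-x^j$, up to $o(1)$. This proves d). It also bounds the diffusivity of $D^{h,ij}$ below when $r^{ij}$ lies outside a compact set, which proves c).

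By Proposition \ref{criterion} and Theorem \ref{wellposed}, $Y^h$ converges to the solution. For different starting times, apply this between successive starting times and use the Markov property. A new particle almost surely starts away from the limits of the old ones, so its entries of $D^h$ converge to its distances from them.
\end{proof}

In the other two cases, each $X^{h,e_i}$ is a martingale which converges to Brownian motion, so the family is tight. In any limit the components are Brownian motions in a common filtration. The bracket of two of the approximating paths grows at rate $\alpha_h^2\int f(0)f(r)d\Pi$, where $r$ is their unscaled distance. This rate is bounded and tends to zero as $r\to\infty$. We measure time from the later of the two starting times, at which the distance exceeds $r_*$ with probability tending to one.

\begin{proof}[Proof when $\ell=\infty$]
If $r_0>r_*$, then \eqref{errors} and Proposition \ref{occupation} give
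\[
0\le\EE\phi(r_{t/h})\le-\lambda\,\EE\int_0^{t/h}\one_{\{r_u<r_*\}}du+Ch^{-1/2}.
\]
So the expected rescaled time spent below $r_*$ is at most $C\sqrt h/\lambda$, which tends to zero. The same then holds for any bounded set of distances. The mutual brackets therefore vanish in the limit, and L\'evy's characterization applies.
\end{proof}

\begin{proof}[Proof when $\ell=-\infty$]
Let $g=1-e^{-\gamma\phi}$, where $\gamma$ is a small fixed multiple of $|\lambda|$. On $[r_*,\infty)$ we have $Lg\ge0$. On $(0,r_*)$, \eqref{xi} and \eqref{subh} give
\[
Lg\ge e^{-\gamma\phi}(\gamma L\phi-C\gamma^2)\ge c\gamma r^{2\eps}e^{-\gamma\phi}.
\]
Since $0\le g\le1$, the expected total time spent in $(r_*/4,r_*/2)$ is at most $C/|\lambda|=o(h^{-1/2})$. The measures $\EE\pi^h_t$ satisfy the hypotheses of ($*$), and every limit point vanishes on this interval. By Proposition \ref{invariant} every limit point is zero, so $\EE\pi^h_t(L\iota)\to0$.

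It follows that in the limit $|X^i-X^j|$ is a nonnegative martingale, and so it is absorbed at $0$. Before then $\langle X^i,X^j\rangle$ is constant. These properties characterize coalescing Brownian motions, as in \cite[Proposition 2.2]{NT}.
\end{proof}

\section{Properties of the Critical Limit}\label{Properties}

We now describe the motion of two particles, of a continuum of particles, and of three particles. Put $k=q/(\sqrt2\sigma)$.

When $\beta=0$, the process \eqref{osc} is an oscillating Brownian motion \cite{KW}. Rescaling the two half-lines turns it into a skew Brownian motion whose excursions are negative with probability $1/(1+k)$. So two particles started with $D^{12}=0$ coincide at each time $t>0$ with probability $1/(1+k)$. In particular, different values of $k$ give different laws for the positions. The proportion of $[0,t]$ which the two spend together has Lamperti's density \cite{L,KW}
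\[
\frac{k}{\pi\sqrt{u(1-u)}\,(1-u+k^2u)},\qquad0<u<1.
\]
They coincide on whole intervals of time, and they separate again at arbitrarily late times. Even so, all the mass is carried by atoms.

\begin{cor}\label{atoms}
Suppose that $\ell$ is finite in Theorem \ref{main}. Let $\nu$ be a probability measure on $\RR$ without atoms, and let $t>0$. Then the image of $\nu$ under $x\mapsto X_t^{h,(0,x)}$ converges in law to a random probability measure $\nu_t$ which is almost surely purely atomic.
\end{cor}

\begin{proof}
Start infinitely many intermittent Brownian motions from independent points of law $\nu$. The sequence $(X^j_t)$ is exchangeable, and we let $\nu_t$ be its directing measure. By Theorem \ref{main}, the moment measures of the image of $\nu$ converge to those of $\nu_t$, which gives convergence in law.

Let $B$ be the event that $X^j_t=X^1_t$ for some $j\neq1$. Up to a null set, $B=\{\nu_t(\{X_t^1\})>0\}$. For $s<t$, exchangeability gives $\inf_{j\ne1}|X^j_s-X^1_s|=0$. So we can choose an $\mathcal F_s$-measurable $j$ with $D^{1j}_s\le\sqrt{t-s}$. By \eqref{osc}, scaling and Girsanov's theorem, $\PP(D_t^{1j}<0\mid\mathcal F_s)\ge c$ whenever $t-s\le1$. Thus $\PP(B\mid\mathcal F_s)\ge c$. The paths are continuous, so $B\in\mathcal F_{t-}$, and L\'evy's zero-one law gives $\PP(B)=1$.
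\end{proof}

For the last result we assume that $\Sigma$ is diagonal. This holds in Theorem \ref{main} whenever $\Pi$ is invariant under the reflection $f\mapsto-f(-\,\cdot)$. The proof uses homogeneous harmonic functions in the manner of Varadhan and Williams \cite{VW}.

\begin{prop}\label{exponent}
Let $n=3$ and $\beta=0$, and let $\Sigma$ be diagonal. Put $N=\max_{i<j}D^{ij}-\min_{i<j}D^{ij}$, and let $\mu$ be the unique root in $(0,1)$ of
\[
\frac{\pi\mu}2+\arctan\Big(\frac{\sqrt3\,k}2\tan\frac{\pi\mu}6\Big)=\arctan\frac1k.
\]
Then, for $0<N_0<R$,
\[
c(N_0/R)^\mu\le\PP(N\text{ hits }R\text{ before }0)\le C(N_0/R)^\mu.
\]
In particular $V$ almost surely hits $O$.
\end{prop}

\begin{proof}
Let $y$ be the smallest of the three $D^{ij}$ and $z$ the mean of the other two. Where the smallest is unique, $(y,z)$ is a local martingale. In the sector $0<y<2z/3$ its components are orthogonal, with diffusivities $2\sigma^2$ and $3\sigma^2/2$. In the sector $y<0<z$ they are orthogonal, with diffusivities $q^2$ and $2\sigma^2$. In the sector $y<z<0$ the difference $z-y$ is constant.

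Let $\omega$ be the arctangent on the left of the equation for $\mu$. Define $U$ on the three sectors by
\[
\frac{\operatorname{Re}\big[e^{-i\pi\mu/6}(z+i\sqrt3y/2)^\mu\big]}{\cos(\pi\mu/6)},\qquad
\frac{\operatorname{Re}\big[e^{i\omega}(z-iy/k)^\mu\big]}{\cos\omega},\qquad
\frac{\cos(\omega+\pi\mu/2)}{k^\mu\cos\omega}(z-y)^\mu,
\]
respectively. Then $U$ is continuous and has no drift inside each sector. The definition of $\omega$ makes $\partial_yU$ continuous across $y=0$. The equation for $\mu$ says that $k\tan(\omega+\pi\mu/2)=1$, which makes $\partial_zU$ continuous across $z=0$. On the ray $y=2z/3$, where the two gaps are equal, $U$ has zero normal derivative in isotropic coordinates, so it continues harmonically by reflection.

It\^o's formula therefore shows that $U$ is a local martingale until $N$ vanishes. Since $\omega+\pi\mu/2<\pi/2$, the function $U$ is comparable with $N^\mu$. The process $N$ leaves $(0,R)$ because $D^{12}$ is unbounded above, and optional stopping gives the estimate. Letting $R\to\infty$ shows that $N$ hits $0$. As $N$ is constant while all three depths are positive, it first does so at $O$.
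\end{proof}

The exponent $\mu$ decreases from $1$ to $0$ as $k$ goes from $0$ to $\infty$.

\section{Appendix}

The first two propositions here were used in Section \ref{Uniqueness}, whose notation we keep. Neither relies on uniqueness for $n$ particles.

\begin{prop}\label{isolated}
For a solution started from a generic state, almost surely every node $A$ is a cluster during some interval of time before $\tau_A$.
\end{prop}

\begin{proof}
This is clear if $A$ is a root. Otherwise let $B$ be its parent, of initial depth $\rho$, so that $\tau_B<\tau_A$. Take $i\in B$ and $k\notin B$. Then $d_{ik}^-<\rho$. At time $\tau_B$ we have $S^i-S^i_0=\rho$ and, by \eqref{order}, $D^{ik}\ge0$. We show that the inequality is strict.

Let $U=X^i-X^k$ and let $\mathcal L$ be its local time at $0$. Tanaka's formula and \eqref{dD} give
\[
d\big(S^i+(D^{ik})^-\big)=\one_{\{D^{ik}>0\}}dS^i+d\mathcal L.
\]
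Put $P=S^i-S^i_0+(D^{ik})^--\rho-\Sigma_{12}U/(2\sigma^2)$. Its martingale part is orthogonal to $U$ and has bracket $\gamma^2\langle U\rangle$ for a constant $\gamma>0$. So $\Xi=P+\mathrm i\gamma|U|$ is a conformal martingale plus $(1+\mathrm i\gamma)\mathcal L$. It lies in the closed upper half-plane, is real on the support of $d\mathcal L$, and has $\Xi_0\ne0$. Until $\Xi$ hits $0$, the process
\[
\operatorname{Im}\big((1-\mathrm i\gamma)\log\Xi\big)=\arg\Xi-\gamma\log|\Xi|
\]
is therefore a continuous local martingale. It cannot tend to $+\infty$, so $\Xi$ never hits $0$. Hence $D^{ik}_{\tau_B}>0$.

Just after $\tau_B$, then, $B$ is apart from all other particles. By \eqref{osc}, the entry of $D$ between its two children takes positive values immediately after $\tau_B$. While it is positive, $A$ is a cluster.
\end{proof}

\begin{prop}\label{access}
Let $n\ge3$ and let $v_0\in\mathbb S$ have all particles apart. There is a constant $C_2\geq 1$, depending only on $n$, with the following property. If $w$ is generic and $R>C_2(1\vee|w|)$, then from either of $v_0$ and $w$, every neighbourhood of the other is hit before $T_O\wedge T_R$ with positive probability.
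\end{prop}

\begin{proof}
We build a piecewise linear path from $v_0$ to $w$. First exchange neighbouring particles, two at a time, until the clusters of $w$ are in the right order and each node consists of consecutive particles. Then take the nodes in order of increasing size. For each, bring its two children to the same position. Increase all the depths within it by the amount by which its depth in $w$ exceeds that of its parent, or by its whole depth if it is a root. Finally translate the clusters to their places. The path can be kept within norm $C_2(1\vee|w|)$. It is generic except at finitely many times, at which exactly two clusters touch, and so it avoids $O$.

A solution follows this path in either direction, within any tolerance, with positive probability. On a generic stretch this holds because the clusters perform independent nondegenerate planar Brownian motions, which move their positions and depths freely. Near a touching time, take $i$ and $j$ in the two clusters. The path passes from one of the three rays of $(X^i-X^j,D^{ij})$ to another. This pair is a Walsh Brownian motion, up to scale on each ray. From distance $\delta$ on the first ray, it reaches distance $\delta$ on the second within time $\delta^2$ with a positive probability that does not depend on $\delta$. The probability that $V$ moves by more than $\sqrt\delta$ in that time is $O(\delta)$. Taking $\delta$ small completes the proof.
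\end{proof}

The last proposition concerns the hypotheses of Section \ref{Flows}.

\begin{prop}\label{examples}
Assumptions (A1) and (A2) hold for every nonzero centred stationary Gaussian function with $C^2$ paths and covariance tending to zero. They also hold in the localized case with $f_0(x)=x(1-x^2)^3$ on $[-1,1]$. Whenever they hold, $\lambda$ is continuous on $(0,\infty)$, negative for small $\alpha$, and unbounded above.
\end{prop}

\begin{proof}
The Gaussian function is mixing, and (A1) follows from Fernique's theorem. The variable $1+\alpha A_r$ is Gaussian with mean $1$, so its density on $[-1/2,1/2]$ is bounded whatever its variance. This gives (A2).

For the bump, (A1) is clear, and (A2) is trivial for large $r$. For bounded $r$, the function $\theta\mapsto1+\alpha A_r$ equals $1$ outside at most three intervals. On each of these it is a polynomial of degree $6$ or $7$ whose leading coefficient is bounded away from zero. So (A2) holds with $\gamma=1/7$.

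Continuity of $\lambda$ follows from the first bound in \eqref{xi}. We have $\int f'(0)d\Pi=0$ and $\log|1+x|\le x-x^2/2+C|x|^3$, so $\lambda(\alpha)<0$ for small $\alpha$. Finally, $R^{-1}\int_R^{2R}\log|1+\alpha x|\,d\alpha$ is bounded below uniformly in $x$ and $R$, and tends to infinity with $R$ when $x\neq0$. By Fatou's lemma $\lambda$ is unbounded above.
\end{proof}

\end{document}
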